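\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\E}{\mathbb{E}}

\title{Which voting rules find the Condorcet winner\\ among many alternatives?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a voting rule elects the Condorcet winner, given that one exists, under impartial culture with $m\to\infty$ alternatives and any number of voters.
For the Borda rule it tends to one uniformly in the number of voters, and the largest failure probability is $(\frac14+o(1))\log\log m/\log m$.
For plurality, plurality with runoff, and instant runoff it tends to zero whenever there are at least three voters.
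Scoring rules have a sharp threshold between these two outcomes.
In large electorates they are totally ordered by their angle to the Borda rule, both in electing the Condorcet winner and in avoiding the Condorcet loser, and the threshold is $45$ degrees.
\end{abstract}

\section{Introduction}

Counting points and comparing pairs can give different winners.
Suppose that three voters rank A above B above C, and two rank B above C above A.
Then A beats each rival by a majority, so A is the Condorcet winner.
The Borda rule gives A six points and B seven, and elects B.

The standard measure of how often this happens is \textit{Condorcet efficiency}: the probability that a rule elects the Condorcet winner, given that there is one.
With three alternatives and many independent, uniformly random voters, the Borda rule is the most efficient scoring rule \cite{GF}.
With many alternatives, the evidence comes from simulations.
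In those of Merrill \cite{Merrill}, the efficiencies of Borda, plurality, and instant runoff all fall as the number of alternatives rises to ten, and instant runoff beats Borda when there are few alternatives.

One would like to know where these numbers go, and in what sense a rule is better for being closer to the Borda rule.
Doi and Nakamura \cite{DN} examined the second question profile by profile.
They showed that, of any two distinct non-Borda scoring rules, each sometimes elects a Condorcet loser that the other avoids.
A ranking of these rules must therefore rest on frequencies.
The frequencies that motivated their question \cite{LLV} concern three alternatives.

This paper answers both questions. Let there be $m$ alternatives and $n$ voters.
\begin{itemize}
\item The decline of the Borda rule reverses. Its efficiency tends to one as $m\to\infty$, uniformly in $n$, and we find the worst-case rate with its constant (Theorem~\ref{thm:borda}).
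\item The efficiencies of plurality, plurality with runoff, and instant runoff tend to zero, uniformly in $n\ge3$. If $n\to\infty$, they are at most $m^{-1+o(1)}$; drawing the winner by lot achieves $m^{-1}$ (Theorem~\ref{thm:irv}).
\item When $n$ is at least of order $\log m$, a scoring rule of a given shape succeeds if it retains more than half of the information that distinguishes the Condorcet winner, and fails if it retains less (Theorem~\ref{thm:half}).
\item In large electorates, closer to Borda is strictly better for every $m$, if closeness is measured by angle. We find the limiting efficiency of every scoring rule, and the exponent at which it avoids the Condorcet loser (Theorem~\ref{thm:angle}).
\end{itemize}

The technical difficulty is that a Condorcet winner rarely exists when $m$ is large, so we must understand a profile conditioned on a rare event.
We show that it resembles an unconditioned profile in which one alternative receives an explicit bonus in a logistic utility model (Proposition~\ref{prop:transfer}).
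This comparison applies to any voting rule.
Its proof uses Fisher's conditional analysis of location families \cite{Fisher}.
Comparing a conditioned model with a planted one is a familiar strategy in random constraint satisfaction \cite{AC}.

Two lines of research are closest to this paper.
The first computes the agreement between scoring rules and majority rule for few alternatives \cite{GF,TM,LLV,CGZ}.
Part (1) of Theorem~\ref{thm:angle} carries the Gaussian orthant method of Gehrlein and Fishburn \cite{GF} to every $m$, and we claim no new method for that part.
Cervone, Gehrlein, and Zwicker \cite{CGZ} showed that the Borda rule is not optimal under impartial anonymous culture when $m=3$.
Part (4) shows that its shortfall vanishes superexponentially in $m$.

The second line studies the majority relation itself for large $m$.
May \cite{May} found the asymptotic probability that a Condorcet winner exists for three voters and for infinitely many.
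Sauermann \cite{Sau} found it for every fixed odd $n$, and we start from the integral representation used there.
Recent papers treat the monotonicity of this probability \cite{KS}, the Smith set \cite{BL}, and winning committees \cite{LQWX}.
These works ask whether majority winners exist.
To our knowledge, the limiting Condorcet efficiencies of the Borda rule and of instant runoff had not been determined.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} states the results and explains them, and Section~\ref{sec:conc} concludes. The Appendix contains the proofs.

\section{Model}\label{sec:model}

Let $X$ be a set of $m\ge3$ alternatives, and write $L=\log m$ for the natural logarithm.
Each of $n$ voters has a linear order on $X$, and $r_i(y)$ is the rank of $y$ for voter $i$.
An alternative is a \textbf{\textit{Condorcet winner}} if it beats every rival by a strict majority, and a \textbf{\textit{Condorcet loser}} if every rival beats it by a strict majority.

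A \textbf{\textit{score vector}} satisfies $1=s(1)\ge\dots\ge s(m)=0$.
Its \textbf{\textit{scoring rule}} $f^s$ elects a maximizer of $\sum_i s(r_i(y))$.
The \textbf{\textit{Borda rule}} $f^B$ has equally spaced scores $s^B$, and \textbf{\textit{plurality}} has $s=(1,0,\dots,0)$.
\textbf{\textit{Plurality with runoff}} holds a majority vote between the two alternatives with the most first places.
\textbf{\textit{Instant runoff}} repeatedly deletes an alternative with the fewest first places among those remaining.
All ties are broken uniformly at random.

Under \textbf{\textit{impartial culture}}, denoted $P$, the orders are independent and uniform.
Fix $x\in X$, and let $Q$ be $P$ conditioned on $x$ being the Condorcet winner.
By symmetry, the \textbf{\textit{Condorcet efficiency}} of a neutral rule $f$ is
\[
\CE_{m,n}(f)=Q(f\text{ elects }x).
\]

We generate $P$ from independent uniform \textit{positions} $U_{iy}\in[0,1]$, where smaller is better.
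Write $p_i=U_{ix}=(1-\tanh\xi_i)/2$.
The \textit{utility} $\xi_i$ then has the logistic density $1/(2\cosh^2\xi)$.
In the \textbf{\textit{planted model}} $P_t$, we add $t$ to every $\xi_i$ and leave the rivals unchanged.
Under $P_t$, each $p_i$ has density
\[
\ell_t(p)=\bigl(pe^t+(1-p)e^{-t}\bigr)^{-2}.
\]
Its relative entropy is $\int_0^1\ell_t\log\ell_t=2J(t)$, where $J(t)=t\coth t-1$.
Define the \textbf{\textit{bonus}} $\tau=\tau(m,n)>0$ by
\[
nJ(\tau)=\log m .
\]

Limits are taken as $m\to\infty$, and $n$ may depend on $m$.
A quantity is \textit{negligible} if it is $O(L^{-K})$ for every fixed $K$.

\section{Main results}\label{sec:results}

We first describe what a profile with a Condorcet winner looks like.

\begin{proposition}\label{prop:transfer}
Fix $c>0$, and let $\varepsilon=L^{-1/10}$. There is a constant $C$ such that, uniformly over $n\ge cL/\log L$ and over all events $E$,
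\[
Q(E)\le L^{C}\sup_{|t-\tau|\le2\varepsilon\tau}P_t(E)+\text{a negligible term}.
\]
\end{proposition}

Thus a rule that misses the planted alternative with polynomially small probability has efficiency tending to one.
A rule that finds it with polynomially small probability has efficiency tending to zero.
The Appendix gives a version for all $n\ge3$ (Lemma~\ref{lem:change}) and a sharper version for $n$ of order $L/\log L$ (Lemma~\ref{lem:sharp}).
Together they yield the main theorem.

\begin{theorem}\label{thm:borda}
As $m\to\infty$,
\[
\inf_{n\ge1}\CE_{m,n}(f^B)=1-\Bigl(\frac14+o(1)\Bigr)\frac{\log\log m}{\log m}.
\]
This rate is attained along a sequence with $n\sim\log m/\log\log m$.
\end{theorem}

Rules based on first places behave in the opposite way.

\begin{theorem}\label{thm:irv}
Let $f$ be plurality, plurality with runoff, or instant runoff. Uniformly in $n$,
\[
\CE_{m,n}(f)\le m^{-1+1/\lceil n/2\rceil+o(1)}.
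\]
\end{theorem}

Next we locate the boundary among scoring rules.
Let $\varphi:[0,1]\to[0,1]$ be nonincreasing and not almost everywhere constant.
Score vectors $s_m$ have \textbf{\textit{shape}} $\varphi$ if $s_m(\lceil mu\rceil)\to\varphi(u)$ at every continuity point $u\in(0,1)$. Put
\[
I_\varphi(z)=\sup_{\lambda}\Bigl\{\lambda z-\log\int_0^1e^{\lambda\varphi}\Bigr\},
\qquad
R_\varphi(t)=\frac{I_\varphi\bigl(\int_0^1\varphi\,\ell_t\bigr)}{2J(t)}\quad(t>0).
\]
Let $R_\varphi(0)$ be the squared correlation of $\varphi(U)$ and $U$, for uniform $U$.
The number $I_\varphi(z)$ is the least relative entropy of a density with mean score $z$.
Hence $R_\varphi(t)$ is the share of the relative entropy of $\ell_t$ that the score retains.

\begin{theorem}\label{thm:half}
Let $s_m$ have shape $\varphi$, and suppose that $(\log m)/n\to J(t_*)$ for some $t_*\in[0,\infty)$. Then
\[
\CE_{m,n}(f^{s_m})\to
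\begin{cases}1&\text{if }R_\varphi(t_*)>1/2,\\ 0&\text{if }R_\varphi(t_*)<1/2.\end{cases}
\]
\end{theorem}

For example, let each voter approve a fraction $a$ of the alternatives, and let $n/\log m\to\infty$.
Then $R_\varphi(0)=3a(1-a)$.
The efficiency tends to one for $a$ strictly between $(3-\sqrt3)/6\approx0.211$ and $(3+\sqrt3)/6\approx0.789$, and to zero for $a$ outside the closed interval.

Finally, we let $n\to\infty$ first and allow arbitrary score vectors.
Let $\CE_m(s)=\lim_n\CE_{m,n}(f^s)$.
Let $\CL_m(s)$ be the corresponding limit of the probability that $f^s$ elects the Condorcet loser, given that one exists.
Let $\theta(s)\in[0,\pi/2)$ be the angle between $s$ and $s^B$ after subtracting from each its average entry.
Write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{thm:angle}\leavevmode
\begin{itemize}
\item[(1)] For each $m\ge3$, $\CE_m(s)$ and $\CL_m(s)$ depend only on $\theta=\theta(s)$. The first is strictly decreasing in $\theta$, and the second is strictly increasing.
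\item[(2)] Uniformly in $s$, $\ \CE_m(s)=\Phi\bigl(2(\frac\pi4-\theta)\sqrt{\log m}\bigr)+o(1)$.
\item[(3)] Uniformly for $\theta$ bounded away from zero, $\ \CL_m(s)=m^{-(1+\sqrt2\cos\theta)^2/\sin^2\theta+o(1)}$.
\item[(4)] Under impartial anonymous culture, where all multisets of $n$ orders are equally likely, $\CE_m(s)$ and $\CL_m(s)$ change by $O(m^7/\sqrt{m!})$, uniformly in $s$. In particular, (2) and (3) remain true.
\end{itemize}
\end{theorem}

For $m=3$ we have $\tan\theta=|1-2s(2)|/\sqrt3$, so part (1) extends to every $m$ the pattern that motivated \cite{DN}.
We close this section with the intuition behind the proofs.

\paragraph{Why the logistic model appears.}
Given the utilities of $x$, a Chernoff bound puts the probability $h$ that $x$ fails to beat a random rival at roughly $\min_t\prod_i\ell_t(p_i)^{-1/2}$.
For $x$ to beat all its rivals, $h$ must be about $1/m$ or less.
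So $x$ is a Condorcet winner roughly when the likelihood ratio of some planted model reaches $m^2$.
The equation $2nJ(\tau)=2\log m$ identifies that model.

\paragraph{Why one half.}
A likelihood ratio of $m$ is enough to pick one alternative out of $m$.
A rule can therefore lose half of the $2\log m$ units of information, but no more.
The Borda rule loses little, in line with the local optimality of rank sums against logistic shifts \cite{HS}.
Instant runoff discards almost all alternatives after reading only a small part of each ballot, so it loses nearly everything.

\paragraph{Why one quarter.}
When $n\sim L/\log L$, the smallest sum of positions among the rivals is close to a number $b$ that can be of order one.
The Condorcet winner's sum is usually far smaller.
It loses when a single voter places it at a position beyond $b$, which has probability about $b(1-b)/n$.
The worst case is $b=1/2$.

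\section{Conclusion}\label{sec:conc}

Under impartial culture with many alternatives, the Borda rule almost always elects the Condorcet winner when there is one.
With at least three voters, plurality and its runoff variants almost never do.
Although no non-Borda scoring rule dominates another profile by profile, in large electorates all scoring rules are ordered by one angle.

The limits concern a benchmark culture, and the convergence in Theorem~\ref{thm:borda} is slow.
They are not numerical predictions for elections with a handful of candidates.
Theorem~\ref{thm:half} leaves open the critical case $R_\varphi=1/2$ and general shapes with $n=o(\log m)$.

\section*{Appendix: Proofs}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

Throughout, $m$ is large, and $c,C$ are positive constants that may change from line to line.
They never depend on $m$ or $n$. The symbol $\asymp$ means equality up to such constants.

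\subsection{Preliminaries}

We use three standard facts.
\begin{itemize}
\item[(F1)] Let $Y$ be a sum of $n$ independent $[0,1]$-valued variables with $\E Y\le\mu\le z$. Then $\Pr(Y\ge z)$ is at most each of $(e\mu/z)^z$, $e^{-(z-\mu)^2/(2z)}$, and $e^{-2(z-\mu)^2/n}$. If $\mu=qn\le n/2$, then $\Pr(Y\ge n/2)\le(4q(1-q))^{n/2}$. These bounds follow from \cite[Theorem 1]{Hoef}.
\item[(F2)] The empirical distribution function of $n$ independent samples is uniformly within $\eta$ of the true one, except with probability at most $2e^{-2n\eta^2}$ \cite{Massart}.
\item[(F3)] A sum $Y$ of independent Bernoulli variables, with mean $\mu$ and variance $v$, is unimodal, and each mode is at distance less than one from $\mu$. Moreover, $\sqrt v\Pr(Y=j)-\Phi'((j-\mu)/\sqrt v)\to0$ uniformly over integers $j$ as $v\to\infty$. See \cite{Darroch,Pitman}.
\end{itemize}

\paragraph{The function $J$.}
Under $P$, the variable $\tanh\xi_1$ is uniform on $[-1,1]$. Integration gives $J(t)=\E[\log\cosh(\xi_1+t)-\log\cosh\xi_1]$. Hence
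\[
J'(t)=\E\tanh(\xi_1+t),\qquad J''(t)=\E\cosh^{-2}(\xi_1+t)=\frac{2J(t)}{\sinh^2t}.
\]
So $J$ is even and convex, $J(t)\sim t^2/3$ at zero, and $J'(t)\asymp\min(t,1)$ for $t>0$.
We have $L/n\le\tau\le L/n+1$ and $\tau\asymp\max(\sqrt{L/n},L/n)$. In particular, $c\sqrt L\le\tau\sqrt n\le CL$.
The expansion $J(t)=\sum_{j\ge1}2t^2/(t^2+\pi^2j^2)$ shows that $J(t)/t^2$ decreases for $t>0$. With convexity, this gives
\begin{equation}\label{eq:scale}
a^2J(t)\le J(at)\le aJ(t)\qquad(0\le a\le1).
\end{equation}

Let $q(t)=(1-J'(t))/2$, the mean of $p_i$ under $P_t$. For $t\ge0$,
\begin{equation}\label{eq:four}
4q(t)(1-q(t))=1-J'(t)^2\le e^{-4J(t)/3}.
\end{equation}
Indeed, $tJ'=J+1-t^2/\sinh^2t$ and $tJ'\le2J$, so
\[
1-J'^2=\frac{2J+1-t^2/\sinh^2t}{\sinh^2t}\le\frac{3J}{\sinh^2t}=\frac32J''.
\]
Thus $-\log(1-J'^2)$ has derivative at least $\frac43J'$, and \eqref{eq:four} follows.
Integrating $\ell_t$ also gives
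\begin{equation}\label{eq:tail}
P_t(p_i\ge z)=\frac{e^{-2t}(1-z)}{z+e^{-2t}(1-z)}\qquad(0<z\le1).
\end{equation}

\paragraph{Conditioning on the utilities of $x$.}
Assume $n\ge3$. Put
\[
k=\lceil n/2\rceil,\qquad \delta=2k-n\in\{0,1\},\qquad t_0=L/(n+\delta).
\]
Given $\xi=(\xi_1,\dots,\xi_n)$, the majority margin $D$ of $x$ over a fixed rival is a sum of independent signs with means $\tanh\xi_i$.
Denote its law by $\Pr_\xi$, and let $h(\xi)=\Pr_\xi(D\le0)$. Then
\[
Z:=P(x\text{ is the Condorcet winner})=\E(1-h)^{m-1}.
\]
Under $Q$ and given $\xi$, the position vectors of the rivals are independent.
Each is uniform, conditioned on an event of probability $1-h$.
So if $h\le1/2$ and $E_y$ depends only on the positions of one rival $y$, then
\begin{equation}\label{eq:rival}
P(E_y)-h\le Q(E_y\mid\xi)\le2P(E_y).
\end{equation}

Define $T=T(\xi)$ by $\sum_i\tanh(\xi_i-T)=0$, and let $\zeta=\xi-T$. Here a scalar is added to a vector coordinatewise. Put
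\[
\kappa(t)=\sum_i\bigl[\log\cosh(\zeta_i+t)-\log\cosh\zeta_i\bigr].
\]
Then $\kappa(0)=\kappa'(0)=0$, $|\kappa'|\le n$, and $0<\kappa''\le n$.
Since $T(\xi+t)=T(\xi)+t$, the vector $\zeta$ labels the line through $\xi$ in direction $(1,\dots,1)$.
Its law is the same under every $P_t$.
Restricting the density of $\xi$ to this line shows that, under $P$ and given $\zeta$, the variable $T$ has density $e^{-2\kappa(t)}/N$, where $N=\int e^{-2\kappa}$.
This is Fisher's formula \cite{Fisher}. Directly from the definitions,
\begin{equation}\label{eq:tilt}
\frac{dP_t}{dP}=e^{2\kappa(T)-2\kappa(T-t)},\qquad
h(\zeta+t)=A(t)e^{-\kappa(t)},\quad\text{where }A(t)=\sum_{j\le0}e^{tj}\Pr\nolimits_\zeta(D=j).
\end{equation}

Under $\Pr_\zeta$, the integer $D$ has mean zero and satisfies $D\ge-n$. Hence $\Pr_\zeta(D\le0)\ge1/(n+1)$.
Its largest nonpositive value is $-\delta$, which by (F3) is also the most likely nonpositive value. Therefore
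\begin{equation}\label{eq:A}
(n+1)^{-2}e^{-\delta t}\le A(t)\le e^{-\delta t}\qquad(t\ge0).
\end{equation}

Call $\zeta$ \textit{regular} if $|\kappa'-nJ'|$ and $|\kappa''-nJ''|$ are everywhere at most $C_0n^{3/4}$, where $C_0$ is a large absolute constant. For large $n$,
\begin{equation}\label{eq:reg}
P\bigl(\zeta\text{ is regular and }|T|\le Cn^{-1/4}\bigr)\ge1-2e^{-2\sqrt n}.
\end{equation}
To see this, apply (F2) to $\xi$ with $\eta=n^{-1/4}$.
Both $\tanh$ and $\cosh^{-2}$ have total variation $2$, so their sums over the points $\xi_i+t$ are within $2n^{3/4}$ of $nJ'(t)$ and $nJ''(t)$, for all $t$.
Taking $t=-T$ gives $|T|\le Cn^{-1/4}$. Regularity follows because $J'$ and $J''$ are Lipschitz.

For regular $\zeta$, we integrate the bound on $\kappa''$ when $|t|\le1$ and use the bound on $\kappa'$ otherwise. As $n\to\infty$, this gives, uniformly in $t$ and $\zeta$,
\begin{equation}\label{eq:kappa}
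\kappa'=(1+O(n^{-1/4}))nJ',\qquad\kappa=(1+O(n^{-1/4}))nJ,\qquad N\sim\sqrt{\frac{3\pi}{2n}}.
\end{equation}
Also, $D$ has variance $\kappa''(0)\sim2n/3$ under $\Pr_\zeta$.

\subsection{Proof of Proposition \ref{prop:transfer}}

\begin{lemma}\label{lem:Z}
For all $n\ge3$, we have $Z\ge cL^{-1/2}m^{-2}e^{2\delta t_0}=cL^{-1/2}m^{-n/k}$. In particular, $Q\le m^3P$.
\end{lemma}

\begin{proof}
With probability at least $1/2$, we have $N\le C/\sqrt n$.
For large $n$ this follows from \eqref{eq:reg} and \eqref{eq:kappa}. For bounded $n$ it holds because $N$ is finite.
Fix such a $\zeta$, and let $t_1>0$ solve $\kappa(t_1)+\delta t_1=L$. Since $\kappa(t_1)\le nt_1$, we have $t_1\ge t_0$.

For $t\ge t_1$, \eqref{eq:tilt} and \eqref{eq:A} give $h\le1/m$, so $(1-h)^{m-1}\ge1/e$.
The bound $\kappa''\le n$ implies $\kappa'^2\le2n\kappa$, so $\sqrt\kappa$ is $\sqrt{n/2}$-Lipschitz.
Hence $\kappa\le\kappa(t_1)+2$ on $[t_1,t_1+(nL)^{-1/2}]$.
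Integrating the density of $T$ over this interval shows that, given $\zeta$, the alternative $x$ is the Condorcet winner with probability at least $cL^{-1/2}e^{-2\kappa(t_1)}=cL^{-1/2}m^{-2}e^{2\delta t_1}$.
\end{proof}

\begin{lemma}\label{lem:change}
For all $n\ge3$ there is an event $B$, determined by $\xi$, such that $Q(B)\ge1-m^{-9}$ and, on $B$,
\begin{equation}\label{eq:B}
h\le20L/m,\qquad0<T\le20\tau,\qquad\kappa(T)+\delta T\ge L-C\log L.
\end{equation}
Moreover, let $I$ be an interval and $I^+$ its $n^{-1/2}$-neighborhood. For every event $E$,
\begin{equation}\label{eq:change}
Q(E\cap B\cap\{T\in I\})\le L^C\sqrt n\int_{I^+}e^{2\delta(t-t_0)}P_t(E)\,dt.
\end{equation}
The constants are absolute, and $E$ may depend on the tie-breaking.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Z}, $Q(h>20L/m)\le m^3(1-20L/m)^{m-1}\le m^{-16}$.
By the symmetry of $\xi$, (F1), and \eqref{eq:four}, for $t\ge0$ we have
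\[
P(T>t)=P_t\Bigl(\sum_ip_i>n/2\Bigr)\le e^{-2nJ(t)/3}.
\]
With \eqref{eq:scale}, this gives $Q(T>20\tau)\le m^{3-40/3}$.
Let $B$ be the event that $h\le20L/m$, that $T\le20\tau$, and, in case $n>L^3$, that $\zeta$ is regular.
By \eqref{eq:reg} and Lemma~\ref{lem:Z}, $Q(B)\ge1-m^{-9}$.

We check \eqref{eq:B}, noting that $h(\zeta+t)$ decreases in $t$.
If $n\le L^3$, then $h(\zeta)\ge1/(n+1)>20L/m$, so $T>0$ on $B$. The last inequality in \eqref{eq:B} then follows from \eqref{eq:tilt} and \eqref{eq:A}.
If $n>L^3$, the interval $[-1/\tau,0]$ contains at least $c/\tau$ possible values of $D$.
By (F3), each has $\Pr_\zeta$-probability at least $c/\sqrt n$.
Hence $A(t)\ge cL^{-1/2}$ for $0\le t\le2\tau$.
This gives $T>0$, and it gives the last inequality when $T\le2\tau$.
When $T>2\tau$, we have $\kappa(T)\ge L$ by \eqref{eq:scale} and \eqref{eq:kappa}.

Now let $|t-T|\le n^{-1/2}$, so that $\kappa(T-t)\le1/2$.
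On $B$, \eqref{eq:tilt} and \eqref{eq:B} give $dP_t/dP\ge L^{-C}m^2e^{-2\delta t}$. By Lemma~\ref{lem:Z},
\[
\frac{dQ}{dP}\le\frac1Z\le L^Ce^{2\delta(t-t_0)}\frac{dP_t}{dP}.
\]
Average over these $t$ and integrate over $E\cap B\cap\{T\in I\}$ to obtain \eqref{eq:change}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Here $\tau=O(\log L)$. So for $I\subseteq[0,20\tau]$, the right side of \eqref{eq:change} is at most $L^C\sup_{t\in I^+}P_t(E)$.
Apply this with $I=[0,20\tau]$ to the event that $\zeta$ is not regular.
Its $P_t$-probability does not depend on $t$, so by \eqref{eq:reg} its $Q$-probability is negligible.

Let $\zeta$ be regular. On $B$, \eqref{eq:kappa} and \eqref{eq:B} give $nJ(T)\ge(1-o(\varepsilon))L$. Hence $T\ge(1-\varepsilon)\tau$ by \eqref{eq:scale}.
By convexity, $\kappa(a+u)\ge\kappa(a)+\kappa(u)$ for $a,u\ge0$. Therefore
\[
P\bigl(T>(1+\varepsilon)\tau\mid\zeta\bigr)\le e^{-2\kappa((1+\varepsilon)\tau)}\le m^{-2-\varepsilon}.
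\]
This is negligible after division by $Z$. We have shown that
\begin{equation}\label{eq:loc}
Q\bigl(\zeta\text{ is not regular, or }|T-\tau|>\varepsilon\tau\bigr)\text{ is negligible}.
\end{equation}
Finally, apply \eqref{eq:change} with $I=[(1-\varepsilon)\tau,(1+\varepsilon)\tau]$, and note that $n^{-1/2}\le\varepsilon\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:borda}}

If $n\le2$, every voter ranks the Condorcet winner first, and the efficiency is one. Assume $n\ge3$.
Put $S_y=\sum_iU_{iy}$, $S=S_x$, and $S^*=\min_{y\ne x}S_y$.

Given the positions of $y$, the number $\sum_i(r_i(y)-1)$ is a sum of $n(m-1)$ independent indicators with total mean $(m-1)S_y$.
Let $\gamma=3\sqrt{nL/m}$.
By (F1), a union bound, and Lemma~\ref{lem:Z}, outside an event of $Q$-probability $m^{-10}$ all these numbers are within $(m-1)\gamma$ of their conditional means.
Outside that event,
\begin{equation}\label{eq:winlose}
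x\text{ wins if }S<S^*-2\gamma,\qquad x\text{ loses if }S>S^*+2\gamma.
\end{equation}
Let $b=(n!/m)^{1/n}$. The formula for the volume of a simplex gives
\begin{equation}\label{eq:simplex}
mP(S_y\le z)\le(z/b)^n,\quad\text{with equality for }0\le z\le1.
\end{equation}
We consider three ranges of $n$. The absolute constant $K$ is chosen in the first.

\subsubsection{The case with $3\le n\le L/(K\log L)$}

We have $\frac34L/n\le t_0\le L/4$. Let $z=e^{-3t_0/2}$.
Then $z\ge m^{-3/8}>2\gamma$ and $b\ge m^{-1/n}\ge e^{-4t_0/3}$.
By \eqref{eq:rival} and \eqref{eq:simplex},
\[
Q(S^*\le2z)\le4e^{-t_0/6}+m^{-9}.
\]
By \eqref{eq:tail}, $P_t(S\ge z)\le nP_t(p_1\ge z/n)\le n^2e^{-2t}/z$.
On $B$, \eqref{eq:B} and $\kappa(T)\le nT$ give $t_0-C\log L\le T\le20\tau$.
For either value of $\delta$, \eqref{eq:change} now yields
\[
Q(S\ge z)\le L^Ce^{-2t_0}/z+m^{-9}=L^Ce^{-t_0/2}+m^{-9},
\]
with $C$ absolute. Since $t_0\ge\frac34K\log L$, we can fix $K\ge2$ so that both probabilities are $O(L^{-2})$.
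By \eqref{eq:winlose}, the failure probability is $O(L^{-2})$.

\subsubsection{The case with $n\ge3L/\log L$}

Here $\tau\le\frac13\log L+1$. First consider a rival $y$.
Let $0<q\le1/2$, and define $u$ by $e^{2u}=(1-q)/q$.
If $S_y\le nq$, the arithmetic--geometric mean inequality gives $\prod_i\ell_u(U_{iy})\ge(4q(1-q))^{-n}$.
This product has mean one, so $P(S_y\le nq)\le(4q(1-q))^n$.
By \eqref{eq:scale} and \eqref{eq:four}, $P(S_y\le nq(0.9\tau))\le m^{-1.08}$.
By \eqref{eq:rival}, $Q(S^*\le nq(0.9\tau))$ is negligible.

Let $z=nq(0.95\tau)$, and let $\Delta$ be the smaller of the gaps $nq(0.9\tau)-z$ and $z-nq(0.99\tau)$.
\begin{itemize}
\item If $\tau\le1$, then $\Delta\ge cn\tau\ge c\sqrt{nL}$ and $z\le n$.
\item If $\tau>1$, then $n=O(L)$. Since $q(t)\asymp-q'(t)\asymp te^{-2t}$ for $t\ge1/2$, we have $\Delta\ge cz$ and $z\ge cne^{-2\tau}\ge cL^{1/3}/\log L$.
\end{itemize}
In both cases $\Delta>2\gamma$ and $\Delta^2/z\ge L^{1/4}$.
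By (F1), $P_t(S\ge z)\le e^{-\Delta^2/(2z)}$ for all $t\ge0.99\tau$.
By Proposition~\ref{prop:transfer}, $Q(S\ge z)$ is negligible. By \eqref{eq:winlose}, so is the failure probability.

\subsubsection{The case with $L/(K\log L)\le n\le3L/\log L$}

Here $\frac13\log L\le\tau=L/n+1+o(1)=O(\log L)$.
Stirling's formula gives $b\sim ne^{-\tau}$, and $\gamma=o(b)$.
In this range we must remove the factor $L^C$ from Proposition~\ref{prop:transfer}.

\begin{lemma}\label{lem:sharp}
In this range there is $\eta=o(1)$ such that, uniformly in $z$ and up to negligible additive terms,
\[
(1-o(1))P_{\tau+\eta}(S\ge z)\le Q(S\ge z)\le(1+o(1))P_{\tau-\eta}(S\ge z).
\]
\end{lemma}

\begin{proof}
Let $I=[(1-\varepsilon)\tau,(1+\varepsilon)\tau]$, which has length $o(1)$. Put $a=\sqrt{3/(\pi n)}$.
The following estimates are uniform over regular $\zeta$.
By (F3), $\Pr_\zeta(D=-\delta)\sim a$ and $\max_j\Pr_\zeta(D=j)\sim a$. Since $\tau\to\infty$, for $t\in I$ we obtain
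\[
m\,h(\zeta+t)\sim w(t):=ma\,e^{-\delta\tau-\kappa(t)},\qquad\kappa'(t)\sim n.
\]
By \eqref{eq:scale} and \eqref{eq:kappa}, $w$ tends to infinity at the left end of $I$ and to zero at the right end.
Substitute $w$ for $t$. Dominated convergence, with $(1-h)^{m-1}\le e^{-w/2}$, gives
\[
\frac1N\int_I(1-h)^{m-1}e^{-2\kappa}\,dt\sim\frac{e^{2\delta\tau}}{Nnm^2a^2}\int_0^\infty we^{-w}\,dw.
\]
The left side is the probability, given $\zeta$, that $x$ is the Condorcet winner and $T\in I$.
By \eqref{eq:kappa}, it is asymptotically the same for all regular $\zeta$.
By \eqref{eq:reg} and \eqref{eq:loc}, it must then be $(1+o(1))Z$.
Thus, uniformly over sets $H$ of regular vectors,
\[
Q(\zeta\in H,\ T\in I)=(1+o(1))P(\zeta\in H).
\]
The sum $S$ decreases in each $\xi_i$.
So on $\{T\in I\}$ it lies between its values at $\zeta+(1+\varepsilon)\tau$ and $\zeta+(1-\varepsilon)\tau$.
Under $P$, we have $\zeta=\xi-T$ with $|T|\le Cn^{-1/4}$ outside a negligible event.
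The lemma follows with $\eta=\varepsilon\tau+Cn^{-1/4}$.
\end{proof}

\noindent\textbf{Claim 1.} Uniformly in this range, the failure probability is at most $(\frac14+o(1))(\log L)/L$.

\begin{proof}
Fix $0<\alpha<1/8$. By \eqref{eq:rival} and \eqref{eq:simplex}, $Q(S^*\le(1-\alpha)b)$ is negligible.
By \eqref{eq:winlose} and Lemma~\ref{lem:sharp}, it suffices to bound $P_t(S\ge(1-2\alpha)b)$ for $t=\tau-\eta$.
We have $e^{-2t}\sim b^2/n^2$. By \eqref{eq:tail}, the mean of $S$ under $P_t$ is at most $ne^{-2t}(1+2t)=O(b\tau e^{-\tau})$.

If $b\ge8$, (F1) bounds the probability by $(C\tau e^{-\tau})^4=o(1/L)$.
Let $b<8$, so that $e^{-\tau}=O(1/n)$. If $S\ge(1-2\alpha)b$, then one of the following occurs.
\begin{itemize}
\item Two of the $p_i$ exceed $\alpha b$. By \eqref{eq:tail}, this has probability $O(n^{-2})$.
\item Those $p_i$ that are at most $\alpha b$ sum to at least $2\alpha b$. By (F1), after dividing by $\alpha b$, this has probability $O(\tau^2n^{-2})$.
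\item Some $p_i$ is at least $z=(1-4\alpha)b$. By \eqref{eq:tail}, this has probability at most
\[
(1+o(1))\frac{z\max(1-z,0)}{(1-4\alpha)^2n}\le\frac{1+o(1)}{(1-4\alpha)^2}\min\Bigl(\frac1{4n},\frac bn\Bigr).
\]
\end{itemize}
The first two probabilities are $o(1/L)$.
If $L/n\le(1+\alpha)\log L$, then $1/(4n)\le(1+\alpha)(\log L)/(4L)$.
Otherwise $b/n\le e^{-L/n}\le L^{-1-\alpha}$. Letting $\alpha\to0$ proves the claim.
\end{proof}

\noindent\textbf{Claim 2.} For some $n\sim L/\log L$, the failure probability is at least $(\frac14-o(1))(\log L)/L$.

\begin{proof}
As $n$ runs from $L/(2\log L)$ to $2L/\log L$, the number $b\sim ne^{-1-L/n}$ runs from $o(1)$ to a value tending to infinity.
Consecutive values have ratio $1+o(1)$.
We can therefore choose $n$ with $b\to1/2$, and then $n\sim L/\log L$.

Fix a small $\alpha>0$. On $B$, by \eqref{eq:rival} and \eqref{eq:simplex}, each rival has $S_y\le(1+\alpha)b$ with conditional probability at least $((1+\alpha)^n-20L)/m$.
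By conditional independence, $Q(S^*>(1+\alpha)b)$ is negligible.
By \eqref{eq:winlose}, Lemma~\ref{lem:sharp}, and \eqref{eq:tail}, the failure probability is at least
\[
(1-o(1))P_{\tau+\eta}\bigl(\max_ip_i\ge(1+2\alpha)b\bigr)\ge\frac{1-C\alpha-o(1)}{4n},
\]
up to a negligible term. Let $\alpha\to0$.
\end{proof}

The three cases prove Theorem~\ref{thm:borda}.\qed

\subsection{Proof of Theorem \ref{thm:irv}}

The bound is trivial for $n\le2$. By passing to subsequences, it suffices to treat the three cases below.

Each of the three rules elects an alternative that some voter ranks first.
Under plurality with runoff, a finalist with no first places can only face a unanimous favorite.
Under instant runoff, the alternatives with no first places are deleted before any vote is transferred.
So in the first two cases we bound $Q(E_1)$, where $E_1$ is the event that voter $1$ ranks $x$ first, and multiply by $n=m^{o(1)}$.

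\subsubsection{The case with $n\ge3$ fixed}

The probability $h$ is at least the product of the $k$ largest of $p_2,\dots,p_n$.
So on $B$ we have $p_2\cdots p_n\le(20L/m)^{(n-1)/k}$.
Under $P$, this inequality is independent of $E_1$.
It has probability $m^{-(n-1)/k+o(1)}$, because $-\log(p_2\cdots p_n)$ has a gamma distribution.
Since $P(E_1)=1/m$, Lemma~\ref{lem:Z} gives $Q(E_1)\le m^{-1+1/k+o(1)}$.

\subsubsection{The case with $n\to\infty$ and $n\le L^2$}

Since $\ell_t\le e^{2|t|}$, we have $P_t(E_1)\le e^{2|t|}/m$.
Here $\tau=o(L)$. So \eqref{eq:change}, with $I=[0,20\tau]$, gives $Q(E_1)\le m^{-1+o(1)}$.

\subsubsection{The case with $n>L^2$}

Fix an integer $\beta\ge2$, and let $d=\beta^2$. The constants $C$ below do not depend on $\beta$.
Define a shortlist $\mathcal Y$ of $d$ alternatives that contains the winner.
For instant runoff, take the last $d$ survivors. For the other two rules, take the $d$ alternatives with the most first places, using the rule's random tie-breaking order.

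For a fixed set $Y$ of size $d$, the \textit{$Y$-prefix} of a ballot is its initial part, down to and including the first member of $Y$.
The event $\mathcal Y=Y$ is determined by the $Y$-prefixes and the tie-breaking.
For instant runoff, this is because every voter's current favorite lies in her $Y$-prefix until a member of $Y$ is deleted.

Let $x\in Y$. Put $v_i=1$ if the $Y$-prefix of voter $i$ ends in $x$. Otherwise let $v_i$ be its length divided by $m$.
Under $P$, the $v_i$ are independent, with mean at most $\frac1d+\frac{m+1}{m(d+1)}\le\frac2d$.
Let $V(Y)=\sum_iv_i$. By (F1), the probability that $V(Y)>3n/d$ for some $Y$ is at most $m^de^{-2n/d^2}\le m^{-13}$.
By Lemma~\ref{lem:Z}, it remains to bound $Q(E)$ for
\[
E=\{x\in\mathcal Y,\ V(\mathcal Y)\le3n/d\}.
\]
By neutrality, $P(E)\le d/m$.

Let $|t|\le21\tau$, so that $t=o(1)$, $nt^2\le CL$, and $|\ell_t-1|\le C|t|$.
Let $w_i(Y)$ be the conditional expectation under $P$ of $\ell_t(p_i)$, given the $Y$-prefix of voter $i$.
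It is the likelihood ratio of that prefix, and $|w_i-1|\le C|t|$.
If the prefix has length $j$ and omits $x$, then
\[
w_i=\frac{1-P_t(r_i(x)\le j)}{1-j/m},\qquad\Bigl|P_t(r_i(x)\le j)-\frac jm\Bigr|\le C|t|\frac jm.
\]
Using this when $j\le m/2$, we get $|w_i-1|\le C|t|v_i$ in all cases.
So on $E$, with $w_i=w_i(\mathcal Y)$, we have $\sum_i(w_i-1)^2\le CL/d$.

On $E$, put $\Lambda=\prod_iw_i$ and $\Lambda'=\prod_i(1+\beta(w_i-1))$.
Summing over the possible values of $\mathcal Y$ shows that $P_t(E)=\E[\Lambda\mathbf 1_E]$.
In the same way, $\E[\Lambda'\mathbf 1_E]$ is the probability of $E$ when each $p_i$ has the density $1+\beta(\ell_t-1)$. Hence it is at most one.
For small $|u|$, we have $\beta\log(1+u)\le\log(1+\beta u)+\beta^2u^2$.
Therefore $\Lambda^\beta\le\Lambda'm^{C\beta^2/d}=\Lambda'm^C$ on $E$. H\"older's inequality gives
\[
P_t(E)\le(d/m)^{1-1/\beta}m^{C/\beta}.
\]
By \eqref{eq:change} with $I=[0,20\tau]$, we conclude that $Q(E)\le m^{-1+C/\beta+o(1)}$.
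Since $\beta$ is arbitrary, Theorem~\ref{thm:irv} follows.\qed

\subsection{Proof of Theorem \ref{thm:half}}

Here $\tau\to t_*$, $n\ge cL$, and $n\tau\asymp\sqrt{nL}$. Let $F_y=\sum_i\varphi(U_{iy})$.

We first replace the scores by the sums $F_y$.
Under $P$, the differences $s_m(r_i(y))-\varphi(U_{iy})$ are independent over $i$ and bounded by one. Their law does not depend on $i$ or $y$.
They tend to zero in probability, because $r_i(y)/m-U_{iy}$ does and the score vectors are monotone.
So their variance is at most some positive $v=o(1)$.
Fix $\alpha>0$. By Bennett's inequality, their sum deviates from its mean by $\alpha\sqrt{nL}$ or more with probability at most
\[
2\exp\Bigl(-\frac{\alpha\sqrt{nL}}4\log\Bigl(1+\frac{2\alpha}v\sqrt{\frac Ln}\Bigr)\Bigr).
\]
Since $L/n$ is bounded and $v\to0$, this is smaller than every fixed power of $m$.
By Lemma~\ref{lem:Z}, with $Q$-probability $1-o(1)$, all score differences equal the corresponding differences of the $F_y$ up to $o(n\tau)$.

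Let $z(t)=\int\varphi\,\ell_t$, which is Lipschitz on bounded sets.
For $|t-\tau|\le2\varepsilon\tau$, (F1) gives $P_t(|F_x-nz(\tau)|>\alpha n\tau)\le2m^{-c\alpha^2}$.
By Proposition~\ref{prop:transfer}, $F_x=nz(\tau)+o(n\tau)$ with $Q$-probability $1-o(1)$.

For a rival $y$ and a fixed $a$ with $|a|$ small,
\begin{equation}\label{eq:cramer}
P\bigl(F_y\ge nz(\tau)+an\tau\bigr)=m^{-2R_\varphi(t_*)+O(|a|)+o(1)}.
\end{equation}
If $t_*>0$, this is Cram\'er's theorem \cite[Theorem 2.2.3]{DZ}, by which the probability of an average of at least $z$ is $e^{-nI_\varphi(z)+o(n)}$.
It applies because $z(t_*)$ lies strictly between the mean and the essential supremum of $\varphi$, where $I_\varphi$ is smooth.

If $t_*=0$, let $\sigma^2$ be the variance of $\varphi(U)$.
The moderate deviation principle \cite[Theorem 3.7.1]{DZ} gives probability $e^{-(1+o(1))nu^2/(2\sigma^2)}$ to an upward deviation $u$ of the average, whenever $u\to0$ and $nu^2\to\infty$.
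Since $\ell_t(p)=1+2t(1-2p)+O(t^2)$, we have $z(\tau)-z(0)\sim2\tau\sigma\sqrt{R_\varphi(0)/3}$.
Together with $n\tau^2\sim3L$, this gives \eqref{eq:cramer}.

Suppose $R_\varphi(t_*)>1/2$, and take $a<0$ close to zero.
By \eqref{eq:rival} and a union bound, with $Q$-probability $1-o(1)$ no rival reaches the level in \eqref{eq:cramer}. So $x$ wins.

Suppose $R_\varphi(t_*)<1/2$, and take $a>0$ close to zero.
On $B$, the rivals reach that level independently given $\xi$, each with probability at least $m^{-1+c}-20L/m$.
So with $Q$-probability $1-o(1)$ one of them does, and $x$ loses.\qed

\subsection{Proof of Theorem \ref{thm:angle}}

Number the alternatives $1,\dots,m$, with $x=1$.
As $n\to\infty$, the margins and centered scores, divided by $\sqrt n$, converge jointly to a Gaussian vector.
The limiting margins have variance one. Two margins of the same alternative have covariance $1/3$, and margins of disjoint pairs are uncorrelated; see \cite{HT}.
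We may therefore write them as
\[
M_{jl}=(G_j-G_l+\Gamma_{jl})/\sqrt3,
\]
where the $G_j$ and the $\Gamma_{jl}=-\Gamma_{lj}$, $j<l$, are independent standard normal variables.
The normalized Borda scores are $Y_j=\sqrt{3/(m(m+1))}\sum_lM_{jl}$, with covariances $\mathbf 1_{j=l}-1/m$.

After centering and scaling to unit length, write $s=\cos\theta\,s^B+\sin\theta\,s^\perp$, where $s^\perp$ is a unit vector orthogonal to the affine functions of the rank.
The scores under $s^\perp$ have the same covariance matrix as those under $s^B$.
They are uncorrelated with all margins, because the conditional expectation of any pairwise comparison of voter $i$, given $r_i(y)$, is affine in $r_i(y)$.
Hence, up to a common shift and a positive factor, the limiting scores are
\[
\rho Y_j+\sqrt{1-\rho^2}\,W_j,\qquad\rho=\cos\theta,
\]
where the $W_j$ are independent standard normal variables, independent of $G$ and $\Gamma$.
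For $\rho\in[-1,1]$, let $\Psi(\rho)$ be the probability that the first score is the largest, given that $M_{1j}>0$ for all $j\ge2$.
Then $\CE_m(s)=\Psi(\cos\theta)$. Replacing $M$ by $-M$ gives $\CL_m(s)=\Psi(-\cos\theta)$.

\paragraph{Part (1).}
Here $m\ge3$ is arbitrary.
Up to a factor independent of $\rho$, $\Psi(\rho)$ is the probability that the margins $M_{1j}$ and the score leads of alternative $1$ are all positive.
The covariances within each of these two groups do not depend on $\rho$.
The covariance of $M_{1j}$ with the lead over $l$ is $c_m\rho(1+\mathbf 1_{j=l})$, where $c_m>0$.
For $|\rho|<1$ the joint distribution is nondegenerate.

Plackett's identity \cite{Plackett} states that the derivative of a Gaussian density with respect to the covariance of two distinct coordinates equals its mixed second derivative in those coordinates.
Integrated over the positive orthant, this is the integral of the density over the face where both coordinates vanish, which is positive.
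So $\Psi$ is strictly increasing on $(-1,1)$, and by continuity on $[-1,1]$.

\paragraph{Parts (2) and (3).}
Let $\bar\Phi=1-\Phi$. Given $G_1=g$, the events $M_{1j}\le0$ are independent, each with probability $h=\bar\Phi(g/\sqrt2)$.
Let $g_0=2\sqrt L+o(1)$ be the point where $h=1/m$.
The conditioning event has probability at least $\bar\Phi(g_0)/e\ge m^{-3}$.
Fix $\alpha>0$. Conditionally on that event, the following hold outside a set whose probability is smaller than every fixed power of $m$, uniformly in $\rho$.
\begin{itemize}
\item Up to a common shift, $Y_j=G_j+O(L/\sqrt m)$ for all $j$. This follows from Gaussian tail bounds for $G_j$ and $\sum_l\Gamma_{jl}$.
\item We have $h\le L^2/m$, and hence $G_1\ge2\sqrt L-\alpha$.
\item The best rival score $V^*=\max_{j\ge2}(\rho G_j+\sqrt{1-\rho^2}\,W_j)$ is at least $\sqrt{2L}-\alpha$. Indeed, as in \eqref{eq:rival}, the rivals exceed this level independently given $G_1$, each with probability at least $\bar\Phi(\sqrt{2L}-\alpha)-h\ge L^3/m$.
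\end{itemize}
In the other direction, $G_1>g_0+\alpha$ has conditional probability at most $e\bar\Phi(g_0+\alpha)/\bar\Phi(g_0)=o(1)$.
By a union bound, $V^*>\sqrt{2L}+\alpha$ also has conditional probability $o(1)$.
The variable $W_1$ is independent of all these events and of the conditioning.

Take $\rho=\cos\theta$. If $\theta\le\pi/6$, then $2\rho\ge\sqrt3>\sqrt2$, so both sides of (2) tend to one.
If $\theta>\pi/6$, letting $\alpha\to0$ gives, uniformly,
\[
\CE_m(s)=\Phi\Bigl(\sqrt L\,\frac{2\cos\theta-\sqrt2}{\sin\theta}\Bigr)+o(1).
\]
The fraction is strictly decreasing in $\theta$ and vanishes at $\pi/4$ with derivative $-2$. This proves (2).

Take $\rho=-\cos\theta$. Outside the exceptional set above, alternative $1$ can win only if
$W_1\sin\theta\ge(\sqrt2+2\cos\theta)\sqrt L-C$.
With probability $1-o(1)$, independently of $W_1$, the same inequality with $+C$ is sufficient.
Since $\log\bar\Phi(u)\sim-u^2/2$, part (3) follows.

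\paragraph{Part (4).}
As $n\to\infty$ under impartial anonymous culture, the vector of frequencies of the $m!$ orders becomes uniform on the simplex.
It is thus proportional to a vector of independent exponential variables $e_\pi$ with mean one.
Let $\mathcal V\subset\mathbb R^{m!}$ be spanned by the linear forms giving the margins and the centered scores.
This space has dimension $d\le m^2$, is orthogonal to the constants, and is invariant under relabeling the alternatives.
The projections $v_\pi$ of the coordinate vectors onto $\mathcal V$ therefore all have squared length $d/m!$.

The margins and centered scores are linear functions of $\sum_\pi(e_\pi-1)v_\pi$, which has identity covariance on $\mathcal V$.
Replacing this sum by a standard Gaussian vector gives exactly the limit under impartial culture.
Bentkus \cite{Bentkus} proved that a sum of independent centered vectors $X_\pi$ in $\mathbb R^d$, with identity total covariance, assigns every convex set its Gaussian probability up to an error $Cd^{1/4}\sum_\pi\E|X_\pi|^3$.
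Here the error is $O(m^{7/2}/\sqrt{m!})$.
The events that alternative $1$ is the Condorcet winner, is the Condorcet loser, or has the highest score are convex, and so are their intersections.
The conditioning events have Gaussian probability at least $m^{-3}$. Dividing proves (4).\qed

\end{document}
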